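\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sst}{\mathcal{S}_{\mathrm{stat}}}
\newcommand{\Serg}{\mathcal{S}_{\mathrm{erg}}}

\begin{document}

\title{Trajectories of correlated quantum states:\\ the theorems of Breiman and Sanov}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Shannon-McMillan-Breiman theorem for ergodic quantum lattice
states. Equipartition holds in all large volumes simultaneously, on one
decreasing sequence of subspaces, and the information per site converges
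almost uniformly. For spin chains we construct a basis whose elements play the
part of trajectories. Under every ergodic state, the empirical state of a
trajectory and its information per site converge almost surely. Under a given
$\ast$-mixing reference state, the empirical state obeys Sanov's theorem in its
original form: a large deviation principle whose rate function is the quantum
relative entropy rate.
\end{abstract}

\section{Introduction}

The basic limit theorems of classical information theory speak about single
trajectories. Along almost every realization of an ergodic process, the
empirical distribution converges to the process, and the information per symbol
converges to the entropy rate. The latter is Breiman's theorem \cite{breiman}.
Sanov's theorem and its extensions \cite{fo} add that a sufficiently mixing
reference process produces a wrong empirical distribution with an exponentially
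small probability, the exponent being the relative entropy rate.

For quantum lattice states these assertions have been replaced by assertions
about \emph{typical subspaces}, one volume at a time. Bjelakovi\'c, Kr\"uger,
Siegmund-Schultze and Szko\l a proved the Shannon-McMillan theorem for ergodic
states \cite{qsm}. Kaltchenko and Yang made the typical subspaces universal
\cite{ky}, and Stein's lemma was obtained in \cite{hp,bs}. Bjelakovi\'c,
Deuschel, Kr\"uger, Seiler, Siegmund-Schultze and Szko\l a
\cite{sanov-iid,source} then proved a version of Sanov's theorem as a statement
on hypothesis testing, for stationary states against a $\ast$-mixing reference
state. Later work has much enlarged the class of admissible hypotheses, see
\cite{bbh,lami} and the references there, but it also concerns tests at a fixed
sample size.

Two things are absent from this picture. The first is \emph{almost sure
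convergence}. An ergodic state may become typical arbitrarily slowly, so the
error probabilities of different volumes cannot be added up. In addition, the
exceptional subspaces of different volumes do not commute, and the span of two
unlikely subspaces can have probability one. The closest earlier result is the
construction of chained typical subspaces in \cite{chained}. It reduces the
problem to a classical process, and bounds the probabilities of the vectors of
one suitable basis of each subspace. It does not control the spectrum of the
density operator on these subspaces. To our knowledge, no individual theorem
for the operators $-\log D_{\Psi^{(n)}}$ themselves has been available, although
Birkhoff's theorem has had such a counterpart since the work of Lance
\cite{lance}.

The second is the \emph{empirical distribution}. The concluding section of
\cite{source} points out that the overlap of two product vectors $u^{\otimes n}$
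and $v^{\otimes n}$ decays only exponentially, while their relative entropy is
infinite. For this reason empirical distributions are given up there in order
to keep Umegaki's relative entropy. For iid states the opposite choice has been
made as well. The empirical states of Keyl \cite{keyl} and Hayashi
\cite{hayashi-sanov} satisfy large deviation estimates, but with a different
rate function.

This paper supplies both missing parts.

First, we prove the Shannon-McMillan-Breiman theorem for every ergodic state on
$\mathbb{Z}^\nu$ (Theorem \ref{smb}). In the commutative case its statement is
precisely almost sure convergence. Its main ingredient is Theorem \ref{avoid}:
if the dimensions of a sequence of local subspaces grow at a rate below the
entropy, then even the \emph{span of all but finitely many of them} has small
probability. Almost uniform convergence in the sense of Lance follows
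(Corollary \ref{au}).

Second, we show that on a chain one can keep both the empirical distribution
and Umegaki's relative entropy (Theorem \ref{traj}). Given the reference state,
we cut the chain into cells of slowly growing length and fix an orthonormal
basis in each cell. A trajectory is a sequence of basis vectors, and its
empirical state is the translation average of the corresponding vector state.
This one measurement serves all stationary states at once. The theorems of
Birkhoff and Breiman hold for its outcomes, and its likelihood ratios attain the
quantum relative entropy rate. The empirical state satisfies the full large
deviation principle under a $\ast$-mixing reference state. Most of this needs
only one of the two inequalities defining $\ast$-mixing, and hence no mixing at
all. The basis has to depend on the reference state. Estimators adapted to one
reference point appear earlier in Hayashi's work on iid models
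\cite{hayashi-fisher}.

\bigskip

The proofs are organized as follows.

In Section \ref{secsmb} we adapt the covering argument of Ornstein and Weiss
\cite{ow}. That argument treats the exceptional events of all translates of all
cubes as random variables on one probability space, which is impossible here.
We therefore move the exceptional subspaces into the cubes of a dyadic tree and
enlarge them, from the leaves upwards, until they all commute. Enlarging can
only increase the probability of their span, and it changes the dimensions by a
negligible exponential factor. This step is a relative of the pinching method of
\cite{hp}.

In Section \ref{sectraj} we build the basis from Ogata's theorem \cite{ogata}
that macroscopic observables are close in norm to commuting ones. Norm
approximation gives neither exponentially small probabilities nor almost sure
convergence. For the former we rotate the basis slightly, so that each vector
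lies exactly in a narrow spectral subspace of a majorant of the reference state.
For the latter we use the product structure over the cells, which turns a small
error in norm into a summable overlap.

Section \ref{seccor} contains the stationary case and further corollaries.

\section{Basic settings and notations}

Let $\A$ be the algebra of operators on $\HH=\mathbb{C}^d$, $d\geq2$. For finite
$\Lambda\subset\mathbb{Z}^\nu$ put $\A^\Lambda=\bigotimes_{x\in\Lambda}\A$. These
algebras are embedded in the quasilocal algebra, on which the translations
$\tau^x$ act. We write $\Lambda_n=\{0,\dots,n-1\}^\nu$ and
$\A^{(n)}=\A^{\Lambda_n}$. The restrictions of a state $\Psi$ are denoted by
$\Psi^{(\Lambda)}$ and $\Psi^{(n)}$, and their density operators by
$D_{\Psi^{(\Lambda)}}$ and $D_{\Psi^{(n)}}$. Classical processes are included as
states with diagonal density operators. The trace of an element of $\A^\Lambda$
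is the matrix trace in $\A^\Lambda$.

The set $\Sst$ of stationary states is compact and metrizable in the
weak-$\ast$ topology. Its extreme points are the ergodic states $\Serg$, and
every $\Psi\in\Sst$ has an ergodic decomposition
$\Psi=\int\Xi\,\gamma_\Psi(d\Xi)$. The entropy rate
\[
s(\Psi)=\lim_n n^{-\nu}S(\Psi^{(n)})=\inf_n n^{-\nu}S(\Psi^{(n)})
\]
is upper semicontinuous and equals $\int s(\Xi)\gamma_\Psi(d\Xi)$, see \cite{br}.
We write $S(\cdot,\cdot)$ for Umegaki's relative entropy and
$s(\Psi,\Phi)=\lim_n n^{-\nu}S(\Psi^{(n)},\Phi^{(n)})$ for its rate.

The symbols $\vee$ and $\wedge$ denote the projections onto the span and the
intersection of ranges. Infinite joins and meets are formed in the von Neumann
algebra $\mathcal{M}_\Psi$ of the GNS representation of $\Psi$, whose cyclic
vector is $\xi_\Psi$. Their probabilities are thus limits of probabilities of
local projections.

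We quote two theorems. The first is the part of the quantum Shannon-McMillan
theorem that we need.

\begin{theorem}[\cite{qsm}]\label{qsm}
Let $\Psi$ be ergodic and $\eta>0$. For all large $m$ there is a projection
$t\in\A^{(m)}$ with $\Psi(t)\geq1-\eta$ and $\Tr t\leq e^{(s(\Psi)+\eta)m^\nu}$.
\end{theorem}

For an operator $a$ on a finite-dimensional space $\mathcal{K}$, let $\bar a$
denote the arithmetic mean of its $b$ one-site copies on
$\mathcal{K}^{\otimes b}$.

\begin{theorem}[\cite{ogata}]\label{ogata}
Let $a_0,\dots,a_p$ be self-adjoint operators on $\mathcal{K}$. For odd $b$ there
are commuting self-adjoint operators $Y_0,\dots,Y_p$ on
$\mathcal{K}^{\otimes b}$ such that $\|\bar a_i-Y_i\|\to0$ as $b\to\infty$, for
each $i$.
\end{theorem}

Reference states will be considered on the chain, $\nu=1$.

\begin{definition}
A stationary state $\Phi$ is \emph{upper decoupled} if there are $l\geq0$ and
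$C\geq1$ such that
\begin{equation}\label{upper}
D_{\Phi^{(I\cup J)}}\leq C\,D_{\Phi^{(I)}}\otimes D_{\Phi^{(J)}}
\end{equation}
for all finite intervals $I,J$ separated by at least $l$ sites. It is
\emph{$\ast$-mixing} if, for the same intervals, also
\begin{equation}\label{lower}
D_{\Phi^{(I\cup J)}}\geq C^{-1}D_{\Phi^{(I)}}\otimes D_{\Phi^{(J)}}.
\end{equation}
It is \emph{factorizing} if both inequalities hold with $l=0$ and
$D_{\Phi^{(1)}}$ is invertible.
\end{definition}

The states called $\ast$-mixing in \cite{source} are $\ast$-mixing in this sense,
as are all product states. Gibbs states of finite-range interactions are
factorizing at every temperature, and $C^\ast$-finitely correlated states are
upper decoupled, see \cite{hmo}.

\section{The quantum Shannon-McMillan-Breiman theorem}\label{secsmb}

In this section $\Psi$ is an ergodic state on $\mathbb{Z}^\nu$, and we abbreviate
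$s=s(\Psi)$ and $D_n=D_{\Psi^{(n)}}$.

\begin{theorem}\label{smb}
Let $\varepsilon>0$. For $N\in\mathbb{N}$ put $p_{N,N-1}=\one$. For $n\geq N$ let
$p_{N,n}\in\A^{(n)}$ be the spectral projection of $p_{N,n-1}D_np_{N,n-1}$ for
the interval $[e^{-(s+\varepsilon)n^\nu},e^{-(s-\varepsilon)n^\nu}]$. Then
\[
\lim_{N\to\infty}\Psi\Big(\bigwedge_{n\geq N}p_{N,n}\Big)=1.
\]
In particular, for each $\delta>0$ there are $N$ and a decreasing sequence of
projections $p_n\in\A^{(n)}$, $n\geq N$, with $\Psi(p_n)\geq1-\delta$ and
\[
e^{-(s+\varepsilon)n^\nu}\leq\langle v,D_nv\rangle\leq e^{-(s-\varepsilon)n^\nu}
\]
for every $n\geq N$ and every unit vector $v$ in the range of $p_n$.
\end{theorem}

\begin{remark}
The recursion is modelled on Cuculescu's construction for martingales
\cite{cuculescu}. For a classical process, $p_{N,n}$ is the indicator of the
configurations whose restrictions to $\Lambda_N,\dots,\Lambda_n$ are all
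$\varepsilon$-typical. The theorem then says exactly that the information per
site converges to $s$ almost surely.
\end{remark}

The difficult half is the following assertion, which does not refer to the
density operators.

\begin{theorem}\label{avoid}
For $h<s$ and $\delta>0$ there is an $N$ such that every sequence of projections
$q_n\in\A^{(n)}$ with $\Tr q_n\leq e^{hn^\nu}$ satisfies
\[
\Psi\Big(\bigvee_{n\geq N}q_n\Big)\leq\delta .
\]
\end{theorem}

\subsection{Small subspaces are eventually avoided}

\begin{lemma}\label{enlarge}
Let $q$ be a projection on a finite-dimensional space, and let $z_1,\dots,z_k$
be commuting projections on it. There is a projection $\tilde q\geq q$ which
commutes with all $z_i$ and satisfies $\Tr\tilde q\leq2^k\Tr q$.
\end{lemma}

\begin{proof}
The unital algebra generated by the $z_i$ has at most $2^k$ minimal projections
$e$. The range projection of $eq$ lies below $e$ and has trace at most $\Tr q$.
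Let $\tilde q$ be the sum of these range projections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{avoid}]
1. \emph{Choice of constants.} We may assume $h\geq0$. Put $\varepsilon=s-h$ and
fix an integer $K\geq8\nu\varepsilon^{-1}\log d$. Call the numbers $a2^j$ with
$K<a\leq2K$ and $j\geq0$ \emph{admissible}. Consecutive admissible numbers have
ratio at most $1+1/K$. For $n>K$ let $\ell(n)$ be the smallest admissible number
which is at least $(1+1/K)n$. Then $\ell(n)\leq(1+1/K)^2n$, so that
\begin{equation}\label{geometry}
1-\frac{n}{\ell(n)}\geq\frac1{K+1},\qquad
(\ell(n)^\nu-n^\nu)\log d\leq\frac{2\nu\log d}{K}\ell(n)^\nu
\leq\frac\varepsilon4\ell(n)^\nu .
\end{equation}
Let $\eta>0$. Choose $j_0$ so large that for all $m\geq2^{j_0}$ Theorem \ref{qsm}
applies and
\begin{equation}\label{mlarge}
m^{\nu+1}\leq e^{\varepsilon m^\nu/8},\qquad
2m^{-\nu}\log2\leq\min(\eta,\varepsilon/8).
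\end{equation}
Put $N=2K2^{j_0}$. It suffices to bound $\Psi(\bigvee_{n=N}^Mq_n)$ uniformly in
$M$.

2. \emph{Orthogonalization.} Put
\[
r_n=\bigvee_{N\leq k\leq n}q_k-\bigvee_{N\leq k<n}q_k\in\A^{(n)} .
\]
These projections are mutually orthogonal, $\Tr r_n\leq\Tr q_n$, and
$\sum_{n=N}^Mr_n=\bigvee_{n=N}^Mq_n$. Fix $a\in\{K+1,\dots,2K\}$. Let
$\mathcal{N}_a$ be the set of those $n\in[N,M]$ for which $\ell(n)=a2^j$ for some
$j$. Necessarily $j>j_0$. We shall estimate
$\sum_{n\in\mathcal{N}_a}\Psi(r_n)$.

3. \emph{The tree.} Put $m=a2^{j_0}$, and choose $L=a2^{j_1}\geq\ell(M)$. Bisect
the sides of $\Lambda_L$ repeatedly until cubes of side $m$ are reached. We call
the latter \emph{leaves}, and all the larger cubes which occur, including
$\Lambda_L$, \emph{inner cubes}. For an inner cube $I$ of side $\ell$ put
\[
\Pi_I=\bigvee\{\tau^xr_n:\ n\in\mathcal{N}_a,\ \ell(n)=\ell,\
x+\Lambda_n\subseteq I\}\in\A^I .
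\]
The join has at most $\ell^{\nu+1}$ members. By (\ref{geometry}) each has trace
at most $e^{(h+\varepsilon/4)|I|}$ in $\A^I$. Hence
$\Tr\Pi_I\leq e^{(h+3\varepsilon/8)|I|}$.

Say that $n\in\mathcal{N}_a$ \emph{fits} at $x\in\Lambda_L$ if $x+\Lambda_n$ is
contained in the inner cube of side $\ell(n)$ which contains $x$. By
(\ref{geometry}), each $n$ fits at a fraction at least $(K+1)^{-\nu}$ of the
sites. For fixed $x$ the projections $\tau^xr_n$ are orthogonal, and so
$\bigvee_{I\ni x}\Pi_I\geq\sum_{n\text{ fits at }x}\tau^xr_n$. Stationarity now
gives
\begin{equation}\label{transfer}
\frac1{L^\nu}\sum_{x\in\Lambda_L}\Psi\Big(\bigvee_{I\ni x}\Pi_I\Big)
\geq(K+1)^{-\nu}\sum_{n\in\mathcal{N}_a}\Psi(r_n).
\end{equation}

4. \emph{Making the family commute.} To each leaf $J$ attach the translate $t_J$
of the projection $t\in\A^{(m)}$ of Theorem \ref{qsm}. Then treat the inner cubes
in order of increasing size. The projections already attached to the proper
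subcubes of $I$ commute, and there are at most $2|I|/m^\nu$ of them. By Lemma
\ref{enlarge} and (\ref{mlarge}) we can attach to $I$ a projection
$\tilde\Pi_I\in\A^I$ which commutes with all of them and satisfies
\[
\tilde\Pi_I\geq\Pi_I,\qquad\Tr\tilde\Pi_I\leq e^{(s-\varepsilon/2)|I|}.
\]
Any two cubes of the tree are nested or disjoint. Therefore all the attached
projections commute. The unital algebra which they generate in $\A^{(L)}$ has
$Z\leq2^{2L^\nu/m^\nu}\leq e^{\eta L^\nu}$ minimal projections $e$.

5. \emph{The entropy estimate.} Let $c(e)$ be the fraction of $\Lambda_L$ covered
by the inner cubes $I$ with $e\leq\tilde\Pi_I$. Let $b(e)$ be the fraction of
leaves $J$ with $e\leq\one-t_J$. The maximal cubes with $e\leq\tilde\Pi_I$,
together with the uncovered leaves, partition $\Lambda_L$. Moreover, $e$ lies
below the tensor product of these $\tilde\Pi_I$ and of $t_J$ or $\one-t_J$ on the
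uncovered leaves. Consequently
\[
L^{-\nu}\log\Tr e\leq(s-\varepsilon/2)c(e)+(s+\eta)(1-c(e))+b(e)\log d .
\]
We have $\sum_e\Psi(e)b(e)=\Psi(\one-t)\leq\eta$. The relative entropy of $D_L$
with respect to $Z^{-1}\sum_ee/\Tr e$ is non-negative, which yields
\[
s\leq L^{-\nu}S(\Psi^{(L)})
\leq L^{-\nu}\Big(\log Z+\sum_e\Psi(e)\log\Tr e\Big)
\leq s+\eta(2+\log d)-\frac\varepsilon2\sum_e\Psi(e)c(e).
\]
The last sum is the average over $x$ of $\Psi(\bigvee_{I\ni x}\tilde\Pi_I)$, so
it dominates the left-hand side of (\ref{transfer}). Summing over the $K$ values
of $a$ we obtain
\[
\Psi\Big(\bigvee_{n=N}^Mq_n\Big)\leq\frac{2K(K+1)^\nu(2+\log d)}{\varepsilon}\,\eta .
\]
The constant $K$ does not depend on $\eta$. Hence the right-hand side is at most
$\delta$ for small $\eta$.
\end{proof}

\subsection{Equipartition on a decreasing sequence of subspaces}

The other half of Theorem \ref{smb} rests on nested subspaces of nearly minimal
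dimension. Their existence is known from \cite{chained}. We include the short
argument.

\begin{lemma}\label{nested}
For $\varepsilon,\delta>0$ there are $N_0$ and decreasing projections
$T_n\in\A^{(n)}$, $n\geq N_0$, with $\Psi(T_n)\geq1-\delta$ and
$\Tr T_n\leq e^{(s+\varepsilon/2)n^\nu}$.
\end{lemma}

\begin{proof}
Take $\eta>0$, a large $m$, and $t$ as in Theorem \ref{qsm}. The translates of
$\one-t$ by $m\mathbb{Z}^\nu$ commute. Under $\Psi$ they form a stationary
classical $\{0,1\}$-valued field with mean at most $\eta$. Let $u_n$ be the
average of this field over the blocks contained in $\Lambda_n$. By the
individual ergodic theorem $u_n$ converges almost surely, and the limit has mean
at most $\eta$. So for large $N_0$ the event that $u_k\leq\sqrt\eta$ for all
$k\geq N_0$ has probability at least $1-2\sqrt\eta$. Let $T_n$ be the projection
for the event that this holds for $N_0\leq k\leq n$. Then
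\[
n^{-\nu}\log\Tr T_n\leq m^{-\nu}\log2+s+\eta+(\sqrt\eta+\nu m/n)\log d .
\]
It remains to choose $\eta$ small, then $m$ large, and then $N_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smb}]
Fix $\delta>0$, and let $N$ be large. Since the interval in the theorem does not
contain $0$, we have $p_{N,n}\leq p_{N,n-1}$. Write
$p_{N,n-1}-p_{N,n}=r_n^++r_n^-$, where the two projections belong to the
eigenvalues above and below the interval. All the $r_n^\pm$ are mutually
orthogonal.

From $\Tr D_n=1$ we get $\Tr r_n^+\leq e^{(s-\varepsilon)n^\nu}$. So
$\sum_n\Psi(r_n^+)\leq\delta$ by Theorem \ref{avoid}.

Next, $r_n^-D_nr_n^-\leq e^{-(s+\varepsilon)n^\nu}\one$. Take $T_n$ from Lemma
\ref{nested} and let $N\leq n\leq M$. The Cauchy-Schwarz inequality gives
\[
|\Psi(T_Mr_n^-)|^2\leq\Psi(r_n^-T_Mr_n^-)\leq\Tr(r_n^-D_nr_n^-T_n)
\leq e^{-\varepsilon n^\nu/2}.
\]
For the projection $r=\sum_{n=N}^Mr_n^-$ it follows that
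\[
\Psi(r)\leq|\Psi((\one-T_M)r)|+|\Psi(T_Mr)|
\leq\sqrt\delta+\sum_{n\geq N}e^{-\varepsilon n^\nu/4}.
\]
Thus $\Psi(\one-p_{N,M})\leq\delta+2\sqrt\delta$ for all large $N$ and all
$M\geq N$.
\end{proof}

\section{Trajectories and Sanov's theorem}\label{sectraj}

Now let $\nu=1$. A \emph{cell basis} consists of a partition of $\{0,1,\dots\}$
into finite intervals $J$, the \emph{cells}, and an orthonormal basis of
$\HH^{\otimes J}$ for each cell. A \emph{trajectory} is a sequence $(v_J)$
containing one basis vector from each cell.

From now on $n$ runs through the integers for which $[0,n)$ is a union of cells.
In our construction the gaps between them will be $O(\sqrt n)$, so nothing is
lost on the scale $n$. The initial \emph{word} of a trajectory is
\[
w_n=\bigotimes_{J\subseteq[0,n)}v_J .
\]
The words of length $n$ form an orthonormal basis of $\HH^{\otimes n}$. Measuring
each cell in its basis turns a state $\Psi$ into a probability measure $P_\Psi$
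on trajectories, with
\[
P_\Psi(w_n)=\langle w_n,D_{\Psi^{(n)}}w_n\rangle .
\]

For a unit vector $w\in\HH^{\otimes n}$, repeat its vector state periodically
along $\mathbb{Z}$ and average over the $n$ translates. The resulting stationary
state $L(w)$ is the \emph{empirical state} of $w$. For a classical word it is the
usual periodic empirical measure. We put $L_n=L(w_n)$.

\begin{theorem}\label{traj}
Let $\Phi$ be upper decoupled. Then $s(\Psi,\Phi)\in[0,\infty]$ exists for all
$\Psi\in\Sst$, and it is affine and lower semicontinuous in $\Psi$. There is a
cell basis, with $|J|=O(\sqrt n)$ for the cells $J\subseteq[0,n)$, such that the
following assertions hold.
\begin{enumerate}
\item For every ergodic $\Psi$, $L_n\to\Psi$ in the weak-$\ast$ topology,
$P_\Psi$-almost surely.
\item For every ergodic $\Psi$, $-\frac1n\log P_\Psi(w_n)\to s(\Psi)$,
$P_\Psi$-almost surely.
\item For every ergodic $\Psi$, the variables
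\[
R_n=\frac1n\log\frac{P_\Psi(w_n)}{P_\Phi(w_n)}
\]
converge to $s(\Psi,\Phi)$ in $P_\Psi$-probability, and
$\liminf_nR_n=s(\Psi,\Phi)$ almost surely. If $\Phi$ is factorizing, they
converge almost surely.
\item For closed $F\subseteq\Sst$ and open $G\subseteq\Sst$,
\begin{align}
\limsup_n\frac1n\log P_\Phi(L_n\in F)&\leq-\inf_{\Psi\in F}s(\Psi,\Phi),
\label{ldup}\\
\liminf_n\frac1n\log P_\Phi(L_n\in G)&\geq-\inf_{\Psi\in G\cap\Serg}s(\Psi,\Phi).
\label{ldlow}
\end{align}
If $\Phi$ is $\ast$-mixing, then $G\cap\Serg$ can be replaced by $G$. In this case
$L_n$ satisfies the full large deviation principle with rate function
$s(\cdot,\Phi)$.
\end{enumerate}
\end{theorem}

\begin{remark}
1. Assertions 1 and 2 do not mention $\Phi$. Taking for $\Phi$ the tracial state,
we obtain one basis in which the theorems of Birkhoff and Breiman hold for all
ergodic states.

2. The rate function is optimal. The proof of (\ref{ldlow}) uses only that $L_n$
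converges to $\Psi$ in $P_\Psi$-probability. So no consistent estimator of
ergodic states, based on any measurements, can have a larger rate at an ergodic
state.

3. The basis must depend on $\Phi$. Otherwise (\ref{ldup}) would provide typical
subspaces which are optimal against all iid reference states simultaneously, and
these do not exist \cite{sanov-iid}.

4. The theorem includes pure product reference states. For $\Psi$ and $\Phi$
given by non-orthogonal, non-proportional vectors $u$ and $v$, the empirical
state is close to $\Psi$ with superexponentially small $P_\Phi$-probability. This
is compatible with the overlap $|\langle u,v\rangle|^{2n}$, because the
$P_\Psi$-probability of the same event tends to $1$ without being equal to $1$.
\end{remark}

For a self-adjoint $f\in\A^{(k)}$ and an interval $I$ we write
\[
f[I]=\sum_{x:\ [x,x+k)\subseteq I}\tau^xf .
\]
Cutting $I$ into $b$ subintervals and summing over the pieces changes $f[I]$ by
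at most $bk\|f\|$ in norm. If the cell lengths tend to infinity, then uniformly
over all words
\begin{equation}\label{empirical}
nL_n(f)=\langle w_n,f[[0,n)]w_n\rangle+O(1)
=\sum_{J\subseteq[0,n)}\langle v_J,f[J]v_J\rangle+o(n).
\end{equation}

\subsection{Construction of the basis}

We first replace $\Phi$ by a submultiplicative majorant. With $l,C$ from
(\ref{upper}), put $C_0=Cd^l$ and define $\sigma_k\in\A^{(k)}$ by
\[
\sigma_k=C_0\,D_{\Phi^{(k-l)}}\otimes\one^{\otimes l}\quad(k>l),\qquad
\sigma_k=C_0\one\quad(k\leq l).
\]
Every positive operator on a bipartite space satisfies
$X_{12}\leq(\dim\HH_2)\,X_1\otimes\one$, where $X_1$ is its partial trace.
Together with (\ref{upper}) this gives
\begin{equation}\label{submult}
D_{\Phi^{(k)}}\leq\sigma_k\leq C_0\one,\qquad
\sigma_{j+k}\leq\sigma_j\otimes\sigma_k .
\end{equation}
Let $\mathcal{G}$ be the family of the local observables
$-\frac1m\log(\sigma_m+\delta\one)$ with $m\geq1$ and $0<\delta<1$. Put
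$\omega_r=\sigma_r+e^{-r^2}\one$.

\begin{lemma}\label{rate}
For $\Psi\in\Sst$ the rate $s(\Psi,\Phi)$ exists, and
\begin{equation}\label{ratefo}
s(\Psi,\Phi)=\sup_{g\in\mathcal{G}}\Psi(g)-s(\Psi)
=\int s(\Xi,\Phi)\,\gamma_\Psi(d\Xi).
\end{equation}
It is affine and lower semicontinuous. For each $g\in\mathcal{G}$ and all large
$r$,
\begin{equation}\label{omega}
-\log\omega_r\geq g[[0,r)]-2\log C_0 .
\end{equation}
\end{lemma}

\begin{proof}
The logarithm is operator monotone. Hence by (\ref{submult}) the sequence
$-\Psi(\log\sigma_k)\in[-\log C_0,\infty]$ is superadditive. So
$-\frac1k\Psi(\log\sigma_k)$ converges to its supremum, which equals
$\sup_{\mathcal{G}}\Psi(g)$ by monotone convergence. Since
$\Psi(\log\sigma_k)=\Psi(\log D_{\Phi^{(k-l)}})+\log C_0$, the first identity in
(\ref{ratefo}) follows, and with it lower semicontinuity. Along $k=2^j$ the limit
is increasing. This gives affinity and the second identity.

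Let $g$ belong to $(m,\delta)$. For $0\leq i<m$, let $k$ be the number of blocks
$[x,x+m)\subseteq[0,r)$ with $x\equiv i\bmod m$. Bound the at most two remaining
pieces by $C_0\one$. If $e^{-r^2}\leq\delta^r$, then (\ref{submult}) gives
\[
\omega_r\leq C_0^2(\sigma_m^{\otimes k}+\delta^k\one)
\leq C_0^2(\sigma_m+\delta\one)^{\otimes k},
\]
with the tensor powers placed on these blocks. Taking logarithms and averaging
over $i$ proves (\ref{omega}).
\end{proof}

The next lemma sharpens Theorem \ref{ogata} for one distinguished observable.

\begin{lemma}\label{cell}
Let $a_0,\dots,a_p$ be self-adjoint on $\mathcal{K}$, and let $\varepsilon>0$.
For all large odd $b$ there is an orthonormal basis of $\mathcal{K}^{\otimes b}$
with the following properties. Each $\bar a_i$ is within $\varepsilon$ in norm of
a diagonal operator. Each basis vector lies in the spectral subspace of
$\bar a_0$ for an interval of length $\varepsilon$.
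\end{lemma}

\begin{proof}
Take $Y_0,\dots,Y_p$ from Theorem \ref{ogata}. We write $o(1)$ for operators
whose norm tends to $0$ as $b\to\infty$. For $j\in\mathbb{Z}$ let $E_j$ be the
spectral projection of $\bar a_0$ for $(-\infty,j\varepsilon/2]$. Let $F_j$ be
that of $Y_0$ for $(-\infty,j\varepsilon/2+\varepsilon/4]$. Outside a fixed finite
set of indices, $E_j=E_{j+1}=F_j\in\{0,\one\}$.

The Davis-Kahan inequality \cite[Theorem VII.3.1]{bhatia} bounds
$\|(\one-F_j)E_j\|$ and $\|(\one-E_{j+1})F_j\|$ by
$4\|\bar a_0-Y_0\|/\varepsilon$. With $G_j=E_{j+1}-E_j$ we therefore have
$F_j=E_j+G_jF_jG_j+o(1)$. Thus $G_jF_jG_j$ is idempotent up to $o(1)$. Let $F_j'$
be the sum of $E_j$ and the spectral projection of $G_jF_jG_j$ for $(1/2,1]$.
Then
\[
F_j'=F_j+o(1),\qquad E_j\leq F_j'\leq E_{j+1}.
\]
In particular the $F_j'$ increase. The operator
$X=\sum_j(F_j'-F_{j-1}')(F_j-F_{j-1})$ equals $\one+o(1)$, and $X^\ast X$ commutes
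with all $F_j$. So $U=X(X^\ast X)^{-1/2}$ is a unitary with $U=\one+o(1)$ and
$UF_jU^\ast=F_j'$.

Apply $U$ to a joint eigenbasis of the $Y_i$. The operators
$UY_iU^\ast=\bar a_i+o(1)$ are diagonal in the new basis. Each new basis vector
lies in the range of some $F_j'-F_{j-1}'\leq E_{j+1}-E_{j-1}$.
\end{proof}

Fix a sequence $f_1,f_2,\dots$ of self-adjoint elements of $\bigcup_k\A^{(k)}$
which is dense among all such elements. For each $r\geq1$ apply Lemma \ref{cell}
with
\[
\mathcal{K}=\HH^{\otimes r},\qquad a_0=-\tfrac1r\log\omega_r,\qquad
a_i=\tfrac1rf_i[[0,r)]\ \ (1\leq i\leq r),\qquad\varepsilon=\tfrac1r .
\]
This gives a number $b_r$ and a basis of $\HH^{\otimes rb_r}$. An interval of
length $rb_r$ with this basis is a \emph{cell of type $r$}.

Partition $\{0,1,\dots\}$ into cells whose types increase to infinity. Repeat
each type so often that, for $r\geq2$, no cell of type $r$ begins before the site
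$(rb_r)^2$. Then the cells in $[0,n)$ have length $O(\sqrt n)$, and their number
is $o(n)$. This is the cell basis of Theorem \ref{traj}.

\begin{lemma}\label{basis}
For each $i$, the diagonal part $Y_J$ of $f_i[J]$ satisfies
$\|f_i[J]-Y_J\|=o(|J|)$ along the sequence of cells. For each $g\in\mathcal{G}$,
uniformly over all words,
\begin{equation}\label{wordprob}
-\frac1n\log P_\Phi(w_n)\geq L_n(g)-o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ have type $r\geq i$. Then $f_i[J]=|J|\bar a_i+O(|J|/r)$, so $f_i[J]$ is
within $O(|J|/r)$ of a diagonal operator. Taking diagonal parts does not increase
norms. This proves the first claim.

Put $\omega_J=\omega_r^{\otimes b_r}=e^{-|J|\bar a_0}$. The vector $v_J$ lies in a
spectral subspace of $\bar a_0$ of width $1/r$. With (\ref{omega}) this gives,
for large $r$,
\[
-\log\langle v_J,\omega_Jv_J\rangle
\geq|J|\langle v_J,\bar a_0v_J\rangle-|J|/r
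\geq\langle v_J,g[J]v_J\rangle-O(|J|/r).
\]
By (\ref{submult}), $D_{\Phi^{(n)}}\leq\bigotimes_J\omega_J$. Summing over the
cells and using (\ref{empirical}) we obtain (\ref{wordprob}).
\end{proof}

\subsection{The individual ergodic theorem}

\begin{proof}[Proof of assertion 1]
Let $\Psi$ be ergodic and let $f=f_i\in\A^{(k)}$. Subtracting a constant and
rescaling, we may assume that $\Psi(f)=0$ and $\|f\|\leq1$. Put
$Y^{(n)}=\sum_{J\subseteq[0,n)}Y_J$, with $Y_J$ as in Lemma \ref{basis}. By
(\ref{empirical}), the eigenvalue of $Y^{(n)}$ on $w_n$ is $nL_n(f)+o(n)$. So it
suffices to show that $Y^{(n)}/n\to0$ almost surely. Fix $\theta,\delta\in(0,1)$.

1. \emph{A second commuting family.} By the mean ergodic theorem we can choose
$m\geq10k/\theta$ such that $B=f[[0,m)]$ satisfies
$\Psi(B^2)\leq m^2\delta\theta^2/2$. The operators $\tau^{jm}B$ commute and form
a stationary classical process under $\Psi$. Let $V_J$ be the sum of those whose
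block $[jm,(j+1)m)$ lies in $J$, and put $V^{(n)}=\sum_{J\subseteq[0,n)}V_J$.

Only $o(n)$ blocks in $[0,n)$ are omitted. So by Birkhoff's theorem $V^{(n)}/n$
converges almost surely in this classical process. The limit has second moment
at most $\delta\theta^2/2$. Hence there is an $N$ such that the projection
$T\in\mathcal{M}_\Psi$ for the event
\[
|V^{(n)}|\leq\theta n\quad\text{for all }n\geq N
\]
satisfies $\Psi(T)\geq1-\delta$.

2. \emph{Comparison of the two families.} We have $\|V_J\|,\|Y_J\|\leq|J|$ and
$\|V_J-f[J]\|\leq|J|k/m+2m$. Therefore $\|V_J-Y_J\|\leq\theta|J|/5$ for all but
finitely many cells. Let $1/t$ be four times the largest length of a cell in
$[0,n)$. For these cells, the identity
\[
e^{tY_J}e^{-tV_J}=\one+\int_0^te^{uY_J}(Y_J-V_J)e^{-uV_J}\,du
\]
gives $\|e^{tY_J}e^{-tV_J}\|\leq\exp(2t\|Y_J-V_J\|)$. Taking the tensor product
over the cells, we get for large $n$
\[
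\|e^{tY^{(n)}}e^{-tV^{(n)}}\|\leq e^{t\theta n/2}.
\]
Let $Q_n$ be the spectral projection of $Y^{(n)}$ for $[2\theta n,\infty)$. Then
\[
\|Q_nT\|\leq\|Q_ne^{-tY^{(n)}}\|\,\|e^{tY^{(n)}}e^{-tV^{(n)}}\|\,
\|e^{tV^{(n)}}T\|\leq e^{-t\theta n/2}\leq e^{-c\sqrt n}
\]
for some $c>0$ and all large $n$.

3. \emph{Borel-Cantelli.} The $Q_n$ commute, so their join is at most their sum.
It follows that
\[
\Big\|\bigvee_{n\geq N'}Q_n\,\xi_\Psi\Big\|
\leq\|(\one-T)\xi_\Psi\|+\Big(\sum_{n\geq N'}\|Q_nT\|^2\Big)^{1/2}.
\]
Letting $N'\to\infty$, we see that $Y^{(n)}\geq2\theta n$ occurs infinitely often
with $P_\Psi$-probability at most $\delta$. Here $\delta$ and $\theta$ are
arbitrary, and the same argument applies to $-f$.
\end{proof}

\subsection{Typical words}

\begin{lemma}\label{count}
For $\Xi\in\Sst$ and $\varepsilon>0$ there is a neighbourhood $U$ of $\Xi$ such
that, for large $n$, at most $e^{n(s(\Xi)+\varepsilon)}$ words of length $n$ have
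their empirical state in $U$.
\end{lemma}

\begin{proof}
Choose $m$ and $\beta>0$ such that every state on $\A^{(m)}$ within norm distance
$2\beta$ of $\Xi^{(m)}$ has entropy at most $m(s(\Xi)+\varepsilon/2)$. Let
$U=\{\Psi:\|\Psi^{(m)}-\Xi^{(m)}\|<\beta\}$. Suppose that $Z\geq1$ words have
their empirical state in $U$, and let $\rho$ be their uniform mixture. The words
are orthonormal, so $S(\rho)=\log Z$.

Let $\bar\rho$ be the average of the marginals of $\rho$ on the intervals of
length $m$ in $[0,n)$. Since $U$ is convex, $\bar\rho$ is within $\beta+O(m/n)$ of
$\Xi^{(m)}$. Apply subadditivity of the entropy to each of the $m$ ways of
cutting $[0,n)$ into blocks of length $m$, average, and use concavity. This gives
$\log Z\leq\frac nmS(\bar\rho)+2m\log d$, which proves the claim.
\end{proof}

Let $U_1,U_2,\dots$ be a base of the topology of $\Sst$. Let $\mu_{n,j}$ be the
uniform distribution on the words of length $n$ with empirical state in $U_j$, or
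on all words if there is no such word. Put $\mu_n=\sum_j2^{-j}\mu_{n,j}$. By Lemma
\ref{count}, along every trajectory,
\begin{equation}\label{code}
L_n\to\Xi\quad\Longrightarrow\quad
\limsup_n-\frac1n\log\mu_n(w_n)\leq s(\Xi).
\end{equation}

In the other direction, let $\pi_n$ be any probability distributions on the words
of length $n$, and let $\Xi$ be ergodic. The words with $\pi_n(w)\geq e^{-nh}$
span a subspace of dimension at most $e^{nh}$. If $h<s(\Xi)$, Theorem \ref{avoid}
shows that $w_n$ is such a word only finitely often. Thus
\begin{equation}\label{nocode}
\liminf_n-\frac1n\log\pi_n(w_n)\geq s(\Xi)\qquad P_\Xi\text{-almost surely.}
\end{equation}

\begin{proof}[Proof of assertion 2]
For any state $\Psi$, the words with $P_\Psi(w)<n^{-2}\mu_n(w)$ have total
$P_\Psi$-probability at most $n^{-2}$. So $P_\Psi$-almost surely
\begin{equation}\label{barron}
P_\Psi(w_n)\geq n^{-2}\mu_n(w_n)\quad\text{for all large }n.
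\end{equation}
Assertion 1, (\ref{code}) and (\ref{barron}) give the upper bound. The lower
bound is (\ref{nocode}) with $\pi_n=P_\Psi$.
\end{proof}

\begin{proof}[Proof of assertion 3]
Put $\kappa=s(\Psi,\Phi)$. Assertions 1 and 2, together with (\ref{wordprob}) and
(\ref{ratefo}), show that $\liminf_nR_n\geq\kappa$ almost surely. This settles
the case $\kappa=\infty$.

Let $\kappa<\infty$. Monotonicity of the relative entropy gives
$E(R_n)\leq\frac1nS(\Psi^{(n)},\Phi^{(n)})$, where $E$ is the expectation under
$P_\Psi$. The negative part satisfies $E(R_n^-)\leq1/n$. Hence
$\limsup_nE(R_n^+)\leq\kappa$. Also $E((\kappa-R_n^+)^+)\to0$ by bounded
convergence. Together these give $R_n\to\kappa$ in $L^1$. A subsequence then
converges almost surely, so that $\liminf_nR_n=\kappa$.

Now let $\Phi$ be factorizing, and put $g=-\frac1m\log D_{\Phi^{(m)}}$. Iterate
(\ref{lower}) over blocks of length $m$, take logarithms, and average over the
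$m$ positions of the blocks. This gives
\[
-\log D_{\Phi^{(n)}}\leq g[[0,n)]+\frac nm\log C+O(1).
\]
By Jensen's inequality,
$-\log P_\Phi(w_n)\leq-\langle w_n,\log D_{\Phi^{(n)}}w_n\rangle$. Assertions 1
and 2 now yield $\limsup_nR_n\leq\Psi(g)+\frac1m\log C-s(\Psi)$ almost surely. The
right-hand side tends to $\kappa$ as $m\to\infty$.
\end{proof}

\subsection{Large deviations of the empirical state}

\begin{proof}[Proof of assertion 4]
1. \emph{Upper bound.} Let $R<\inf_Fs(\cdot,\Phi)$ and $\Xi\in F$. By
(\ref{ratefo}) there are $g\in\mathcal{G}$ and $\varepsilon>0$ with
$\Xi(g)-s(\Xi)>R+3\varepsilon$. Take $U$ from Lemma \ref{count}, and shrink it so
that $\Psi(g)>\Xi(g)-\varepsilon$ on $U$. By (\ref{wordprob}), for large $n$,
\[
P_\Phi(L_n\in U)\leq e^{n(s(\Xi)+\varepsilon)}e^{-n(\Xi(g)-2\varepsilon)}
\leq e^{-nR}.
\]
Finitely many such neighbourhoods cover the compact set $F$. This proves
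(\ref{ldup}).

2. \emph{Lower bound at ergodic states.} Let $B$ be an event which depends only
on the cells in an interval $I$. Monotonicity of the relative entropy gives
\begin{equation}\label{dpi}
S(\Xi^{(I)},\Phi^{(I)})\geq-P_\Xi(B)\log P_\Phi(B)-\log2 .
\end{equation}
For ergodic $\Xi\in G$ we have $P_\Xi(L_n\in G)\to1$. So (\ref{dpi}) implies
(\ref{ldlow}).

3. \emph{Lower bound at all stationary states.} Let $\Phi$ be $\ast$-mixing. Take
$\Psi\in G$ with $s(\Psi,\Phi)<\infty$, and $\varepsilon>0$. Sample independently
from $\gamma_\Psi$. By (\ref{ratefo}) and the law of large numbers we find ergodic
states $\Xi_1,\dots,\Xi_k$ with
\[
\bar\Xi=\frac1k\sum_i\Xi_i\in G,\qquad
\frac1k\sum_is(\Xi_i,\Phi)\leq s(\Psi,\Phi)+\varepsilon .
\]
Choose $\beta>0$ and a finite set $\mathcal{F}$ of local self-adjoint operators
such that $G$ contains every stationary state within $2\beta$ of $\bar\Xi$ on
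$\mathcal{F}$.

Let $I_i$ be the union of the cells contained in $[(i-1)n/k+l,\,in/k)$. These
intervals have length $n/k+O(\sqrt n)$ and are separated by at least $l$ sites.
Let $B_i$ be the event that
\[
\Big|\sum_{J\subseteq I_i}\langle v_J,f[J]v_J\rangle-\frac nk\Xi_i(f)\Big|
\leq\frac{\beta n}k\qquad\text{for all }f\in\mathcal{F}.
\]
The sum is a difference of two of the sums in (\ref{empirical}). So
$P_{\Xi_i}(B_i)\to1$ by assertion 1. By (\ref{dpi}) and stationarity,
\[
\log P_\Phi(B_i)\geq-\frac nks(\Xi_i,\Phi)-o(n).
\]
Each $B_i$ is given by a projection in $\A^{I_i}$. Repeated use of (\ref{lower})
therefore gives $P_\Phi(\bigcap_iB_i)\geq C^{-k}\prod_iP_\Phi(B_i)$. For large
$n$ we have $L_n\in G$ on $\bigcap_iB_i$, by (\ref{empirical}). Hence
\[
\liminf_n\frac1n\log P_\Phi(L_n\in G)\geq-s(\Psi,\Phi)-\varepsilon .\qedhere
\]
\end{proof}

\section{The stationary case and other corollaries}\label{seccor}

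For a stationary state which is not ergodic, a single trajectory reveals one
ergodic component.

\begin{corollary}\label{stat}
In the situation of Theorem \ref{traj}, let $\Psi\in\Sst$. Then $P_\Psi$-almost
surely $L_n$ converges to an ergodic state $L_\infty$, whose distribution is
$\gamma_\Psi$. Assertions 2 and 3 hold with the limits $s(L_\infty)$ and
$s(L_\infty,\Phi)$. Moreover, $-\frac1n\log\mu_n(w_n)\to s(L_\infty)$ almost
surely.
\end{corollary}

\begin{proof}
We have $P_\Psi=\int P_\Xi\,\gamma_\Psi(d\Xi)$, so the first claim follows from
assertion 1. Apply (\ref{nocode}) with $\pi_n=P_\Psi$ and with $\pi_n=\mu_n$, and
integrate over $\Xi$. Together with (\ref{code}) and (\ref{barron}) this proves
the two claims about $s(L_\infty)$. Finally, assertions 2 and 3 describe the
behaviour of $-\frac1n\log P_\Phi(w_n)$ under each $P_\Xi$. Integrating over $\Xi$
gives the remaining claim.
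\end{proof}

Thus the von Neumann entropy rate has a universal, almost surely consistent
estimator. The tests of \cite{source} can likewise be run along one trajectory,
with only finitely many wrong decisions.

\begin{corollary}\label{seq}
Let $\Phi$ be upper decoupled and $R>0$. There are commuting projections
$p_n\in\A^{(n)}$ with $\Phi(p_n)\leq e^{-nR}$ such that
\[
\lim_{N\to\infty}\Psi\Big(\bigwedge_{n\geq N}p_n\Big)=1
\]
for every $\Psi\in\Sst$ with $s(\Xi,\Phi)>R$ for $\gamma_\Psi$-almost all $\Xi$.
\end{corollary}

\begin{proof}
Let $p_n$ project onto the span of the words with
$\mu_n(w)\geq e^{nR}P_\Phi(w)$. Then $\Phi(p_n)\leq e^{-nR}$. By (\ref{code}),
(\ref{wordprob}) and (\ref{ratefo}), $P_\Psi$-almost surely
\[
\liminf_n\frac1n\log\frac{\mu_n(w_n)}{P_\Phi(w_n)}\geq s(L_\infty,\Phi)>R .
\qedhere
\]
\end{proof}

In particular, every upper decoupled state is an HP-state in the sense of
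\cite{source}.

We finally return to $\mathbb{Z}^\nu$ and derive the form of Breiman's theorem
which corresponds to the ergodic theorem of \cite{lance}. Here $n$ runs through
all positive integers again.

\begin{corollary}\label{au}
Let $\Psi$ be ergodic. Put $x_n=-n^{-\nu}\log D_{\Psi^{(n)}}$ on the support of
$D_{\Psi^{(n)}}$, and $x_n=0$ on its kernel. Then $x_n\to s(\Psi)\one$ almost
uniformly. That is, for each $\delta>0$ there is a projection
$p\in\mathcal{M}_\Psi$ with $\Psi(p)\geq1-\delta$ and
\[
\lim_{n\to\infty}\|(x_n-s(\Psi)\one)p\|=0 .
\]
\end{corollary}

\begin{proof}
We use the notation of Section \ref{secsmb}. Sums of positive operators are
taken in the extended positive cone of $\mathcal{M}_\Psi$, whose elements have
spectral resolutions in $\mathcal{M}_\Psi$ \cite[Section IX.4]{takesaki}.

Fix $\varepsilon,\eta>0$ and put $c=1+\log d$. Let $b_n^+$ and $b_n^-$ be the
spectral projections of $D_n$ above and below the interval of Theorem \ref{smb}.
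Let $z_n$ be the part of $x_n^2$ on the spectral subspace where $x_n>c$. Then
\[
(x_n-s\one)^2\leq\varepsilon^2\one+c^2(b_n^++b_n^-)+z_n,\qquad
\Psi(z_n)\leq c^2e^{-n^\nu}\quad(n\geq2).
\]
Take $T_n$ from Lemma \ref{nested} with error $\eta$, and put $T=\bigwedge_nT_n$.
For any vector $\xi$,
\[
\|b_n^-\xi\|^2=\langle T_nb_n^-\xi,\xi\rangle+\langle b_n^-\xi,(\one-T_n)\xi\rangle
\leq\|T_nb_n^-\xi\|\,\|\xi\|+\tfrac12\|b_n^-\xi\|^2+\tfrac12\|(\one-T)\xi\|^2 .
\]
Hence $b_n^-\leq\varepsilon^2\one+\varepsilon^{-2}b_n^-T_nb_n^-+(\one-T)$.
Moreover, $\Psi(b_n^-T_nb_n^-)\leq e^{-\varepsilon n^\nu/2}$. For $n\geq N$ we
thus have $(x_n-s\one)^2\leq(1+c^2)\varepsilon^2\one+a$, where
\[
a=c^2\Big(\bigvee_{k\geq N}b_k^++(\one-T)
+\varepsilon^{-2}\sum_{k\geq N}b_k^-T_kb_k^-\Big)+\sum_{k\geq N}z_k .
\]
By Theorem \ref{avoid}, $\Psi(a)$ is arbitrarily small if $\eta$ is small and $N$
is large.

For $\varepsilon=1/j$ choose such $a_j$ and $N_j$ with
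$\Psi(a_j)\leq\delta2^{-j}/j$. Let $p$ be the spectral projection of $\sum_jja_j$
for $[0,1]$. Then $\Psi(\one-p)\leq\delta$, and
$\|(x_n-s\one)p\|^2\leq(1+c^2)/j^2+1/j$ for $n\geq N_j$.
\end{proof}

\section{Conclusions}

Non-commutativity does not confine the ergodic theory of quantum information
sources to convergence in probability. The entropy rate of an ergodic lattice
state governs all large volumes at once, with no assumption on the decay of
correlations. On a chain, one non-adaptive measurement produces trajectories to
which the classical formulations of the theorems of Birkhoff, Breiman and Sanov
apply, with the von Neumann entropy and Umegaki's relative entropy as rates. The
price is that the measurement acts on cells of unbounded length and is adapted to
the reference state.

Three limitations should be stated. First, we give no bound on the cell length
needed for a prescribed accuracy, since we use Ogata's theorem only in its
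qualitative form. Second, for a $\ast$-mixing reference state which is not
factorizing, we have determined the almost sure lower limit of the likelihood
ratio and its limit in probability, but not its almost sure upper limit. Third,
Theorem \ref{traj} is proved for chains only, whereas Theorems \ref{smb} and
\ref{avoid} hold in every dimension. An extension to general Gibbs reference
states on $\mathbb{Z}^\nu$ would have to take into account the recent
counterexamples to the weak Gibbs property \cite{pettinari,wesle}.

\begin{thebibliography}{99}

\bibitem{bbh} M. Berta, F. G. S. L. Brand\~ao, C. Hirche, On composite quantum
hypothesis testing, Commun. Math. Phys. 385 (2021), 55--77.

\bibitem{bhatia} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem{sanov-iid} I. Bjelakovi\'c, J.-D. Deuschel, T. Kr\"uger, R. Seiler,
Ra. Siegmund-Schultze, A. Szko\l a, A quantum version of Sanov's theorem, Commun.
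Math. Phys. 260 (2005), 659--671.

\bibitem{source} I. Bjelakovi\'c, J.-D. Deuschel, T. Kr\"uger, R. Seiler,
Ra. Siegmund-Schultze, A. Szko\l a, Typical support and Sanov large deviations of
correlated states, Commun. Math. Phys. 279 (2008), 559--584.

\bibitem{qsm} I. Bjelakovi\'c, T. Kr\"uger, Ra. Siegmund-Schultze, A. Szko\l a,
The Shannon-McMillan theorem for ergodic quantum lattice systems, Invent. Math.
155 (2004), 203--222.

\bibitem{chained} I. Bjelakovi\'c, T. Kr\"uger, Ra. Siegmund-Schultze,
A. Szko\l a, Chained typical subspaces -- a quantum version of Breiman's theorem,
arXiv:quant-ph/0301177.

\bibitem{bs} I. Bjelakovi\'c, Ra. Siegmund-Schultze, An ergodic theorem for the
quantum relative entropy, Commun. Math. Phys. 247 (2004), 697--712.

\bibitem{br} O. Bratteli, D. W. Robinson, \emph{Operator Algebras and Quantum
Statistical Mechanics}, Vols. 1 and 2, 2nd ed., Springer, 1987 and 1997.

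\bibitem{breiman} L. Breiman, The individual ergodic theorem of information
theory, Ann. Math. Statist. 28 (1957), 809--811.

\bibitem{cuculescu} I. Cuculescu, Martingales on von Neumann algebras,
J. Multivariate Anal. 1 (1971), 17--27.

\bibitem{fo} H. F\"ollmer, S. Orey, Large deviations for the empirical field of a
Gibbs measure, Ann. Probab. 16 (1988), 961--977.

\bibitem{hayashi-fisher} M. Hayashi, Two quantum analogues of Fisher information
from a large deviation viewpoint of quantum estimation, J. Phys. A 35 (2002),
7689--7727.

\bibitem{hayashi-sanov} M. Hayashi, Another quantum version of Sanov theorem,
arXiv:2407.18566.

\bibitem{hmo} F. Hiai, M. Mosonyi, T. Ogawa, Large deviations and Chernoff bound
for certain correlated states on a spin chain, J. Math. Phys. 48 (2007), 123301.

\bibitem{hp} F. Hiai, D. Petz, The proper formula for relative entropy and its
asymptotics in quantum probability, Commun. Math. Phys. 143 (1991), 99--114.

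\bibitem{ky} A. Kaltchenko, E.-H. Yang, Universal compression of ergodic quantum
sources, Quantum Inf. Comput. 3 (2003), 359--375.

\bibitem{keyl} M. Keyl, Quantum state estimation and large deviations, Rev. Math.
Phys. 18 (2006), 19--60.

\bibitem{lami} L. Lami, Generalised quantum Sanov theorem revisited,
arXiv:2510.06340.

\bibitem{lance} E. C. Lance, Ergodic theorems for convex sets and operator
algebras, Invent. Math. 37 (1976), 201--214.

\bibitem{ogata} Y. Ogata, Approximating macroscopic observables in quantum spin
systems with commuting matrices, J. Funct. Anal. 264 (2013), 2005--2033.

\bibitem{ow} D. Ornstein, B. Weiss, The Shannon-McMillan-Breiman theorem for a
class of amenable groups, Israel J. Math. 44 (1983), 53--60.

\bibitem{pettinari} L. Pettinari, A finite-range, translation-invariant
counterexample to weak Gibbsianity, arXiv:2610.41871.

\bibitem{takesaki} M. Takesaki, \emph{Theory of Operator Algebras II}, Springer,
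2003.

\bibitem{wesle} M. Wesle, A counterexample to the weak Gibbs and regularity
conjectures, arXiv:2611.06617.

\end{thebibliography}

\end{document}
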